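\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\title{Binomial bounds for linear strands of third syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Herzog conjectured binomial lower bounds for the ranks in the linear strand of
a graded $k$-th syzygy module. They are true for $k\le 1$ and false for every
$k\ge 2$. We prove that for third syzygies, and likewise for second syzygies,
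they hold up to an absolute constant factor, over every field. In particular, a
third syzygy module with a linear strand of length $p$ has at least a constant
times $p^3$ generators of least degree. The main tool is an isoperimetric
inequality for the Koszul complex in which size is measured by tensor rank.
\end{abstract}
\maketitle

\section*{Introduction}
Let $K$ be a field, let $S=K[x_1,\ldots,x_n]$ be standard graded, and let
$M\ne0$ be a finitely generated graded $S$-module of initial degree $d$. The
numbers $\beta_i^{lin}(M)=\dim_K\Tor_i(M,K)_{i+d}$ are the ranks in the linear
strand of $M$. The largest $p$ with $\beta_p^{lin}(M)\neq0$ is the length of
the strand. Herzog \cite{HE} conjectured that a $k$-th syzygy module satisfies
\begin{equation}\label{herzog}
\beta_i^{lin}(M)\ \ge\ \binom{p+k}{i+k}\qquad\text{for } i=0,\ldots,p.
\end{equation}
Equality holds for the $k$-th syzygy module of $S/(x_1,\ldots,x_{p+k})$.

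Herzog proved \eqref{herzog} for $k=0$. Extending results of Green \cite{GR}
and of Reiner and Welker \cite{REWE}, R\"omer \cite{RO} proved it for $k=1$. He
also proved it for all $k$ when $i=p-1$ or when $M$ is $\mathbb Z^n$-graded.
McCullough \cite{MC}, using a construction of Iyengar and Walker \cite{IW},
found counterexamples in characteristic zero for all $k=p\ge2$; see also
\cite{CHI}. For $k=p=3$ his module has $14$ generators instead of $20$. He
asked how small the Betti numbers of such modules can be.

These examples leave open whether \eqref{herzog} gives the right order of
magnitude for fixed $k$. It predicts that $\beta_0^{lin}(M)$ grows like $p^k$,
whereas the general lower bounds that we know from the literature are linear in
$p$. We show that the prediction is right for $k\le 3$.

\begin{Main}
There is an absolute constant $c>0$ with the following property. Let $K$ be any
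field, let $k\le3$, and let $M$ be a graded $k$-th syzygy module whose linear
strand has length $p$. Then
$$
\beta_i^{lin}(M)\ \ge\ c\binom{p+k}{i+k}\qquad\text{for } i=0,\ldots,p.
$$
\end{Main}

The principal case is $k=3$; the case $k=2$ comes out along the way. By the
examples above, the bound is sharp up to the value of $c$, and $c=1$ is
impossible. Our constant is very small. We do not settle the corresponding
question for $k\ge4$.

The plan of the proof is modelled on Gromov's proof of the topological overlap
theorem \cite{GRO}. A Koszul cycle at the end of the linear strand defines a
nonzero cohomology class, which is computed by repeatedly writing cycles as
boundaries. We show that at each step the tensor rank can be divided by a
constant multiple of $p$. If the rank is much smaller than $p^k$ at the start,
the class must vanish.

Section~1 contains the linear algebra. In Section~2 we prove the filling
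inequality for Koszul cycles, and in Section~3 we deduce the Main Theorem.
Extending the field changes neither the hypothesis nor the conclusion, so we
assume throughout that $K$ is algebraically closed.

\section{Preliminaries on ranks of tensors}
Let $V$ and $Z$ be vector spaces over a field $L\supseteq K$. The rank $\rk t$
of $t\in V\otimes Z$ is the least dimension of a subspace $W\subseteq V$ with
$t\in W\otimes Z$. It is also the least dimension of a subspace $F\subseteq Z$
with $t\in V\otimes F$. For subspaces $W\subseteq V$ and $F\subseteq Z$ we put
$$
\langle W,F\rangle=W\otimes Z+V\otimes F .
$$
The first lemma is due to Flanders \cite{FL}.

\begin{Lemma}\label{flanders}
A $K$-subspace of $V\otimes Z$ whose elements have rank at most $\rho$ is
contained in some $\langle W,F\rangle$ with $\dim W,\dim F\le\rho$.
\end{Lemma}
\begin{proof}
Choose an element $t_0$ of maximal rank $r$, and subspaces $W,F$ of dimension
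$r$ with $t_0\in W\otimes F$. Suppose that another element $t$ is nonzero in
$V/W\otimes Z/F$. Then some minor of size $r+1$ of $t_0+\varepsilon t$ is a
polynomial in $\varepsilon$ with nonzero linear term. Since $K$ is infinite,
this contradicts the maximality of $r$.
\end{proof}

We identify $V^g\otimes Z^g$ with the space of $g\times g$ matrices over
$V\otimes Z$. The scalar matrix $\alpha\cdot1$ has rank $g\rk\alpha$. For
finite-dimensional subspaces $W\subseteq V^g$ and $F\subseteq Z^g$, and for
$1\le s\le g$, let
\begin{align*}
W_s&=\{w_s\colon w\in W,\ w_1=\cdots=w_{s-1}=0\},\\
F_s&=\{f_s\colon f\in F,\ f_{s+1}=\cdots=f_g=0\}.
\end{align*}
Then $\sum_s\dim W_s=\dim W$ and $\sum_s\dim F_s=\dim F$.

\begin{Lemma}\label{corner}
If $\alpha\cdot1\in\langle W,F\rangle$, then $\alpha\in\langle W_s,F_s\rangle$
for every $s$.
\end{Lemma}
\begin{proof}
Delete the rows of index $>s$ and the columns of index $<s$, and let
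$\overline W$ and $\overline F$ be the corresponding projections of $W$ and
$F$. Of the diagonal only the entry $\alpha$ in position $(s,s)$ remains. The
inclusions of the $s$-th coordinates induce injections
$V/W_s\to V^s/\overline W$ and $Z/F_s\to Z^{g-s+1}/\overline F$. Their tensor
product is injective and kills the class of $\alpha$.
\end{proof}

Now let $\cO\supseteq K$ be a valuation ring with fraction field $L$, let $P$
be a finite free $\cO$-module, and let $Q$ be a torsion-free $\cO$-module. Then
$\mathbb M=P^g\otimes_\cO Q^g$ is a bimodule over the algebra $A$ of
$g\times g$ matrices over $K$. Ranks and subspaces are always taken after
tensoring with $L$. For $\beta\in\mathbb M$, a $K$-linear map
$\gamma\colon A\to\mathbb M$ and a $K$-bilinear map
$\alpha\colon A\times A\to\mathbb M$, the Hochschild coboundaries are
\begin{align*}
\delta\beta(T)&=T\beta-\beta T,\\
\delta\gamma(T',T)&=T'\gamma(T)-\gamma(T'T)+\gamma(T')T,\\
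\delta\alpha(T'',T',T)&=T''\alpha(T',T)-\alpha(T''T',T)
 +\alpha(T'',T'T)-\alpha(T'',T')T .
\end{align*}
Part (i) of the next lemma is a relative of the theorems on almost invariant
subspaces and operators in \cite{BL,KP}.

\begin{Lemma}\label{hochschild}
\textup{(i)} If $\delta\gamma=0$ and $\rk\gamma(T)\le\rho$ for all $T$, then
$\gamma=\delta\beta$ for some $\beta\in\mathbb M$ with $\rk\beta\le2\rho$.

\textup{(ii)} Let $\delta\alpha=0$. Suppose that there are a subspace $W$ and,
for each $T$, a subspace $F(T)$, all of dimension at most $\rho$, such that
$\alpha(T',T)\in\langle W,F(T)\rangle$ for all $T'$ and $T$. Then
$\alpha=\delta\gamma$ for a linear map $\gamma\colon A\to\mathbb M$ with
$\rk\gamma(T)\le2\rho$ for all $T$.
\end{Lemma}
\begin{proof}
In case (i), Lemma \ref{flanders} gives $W$ and $F$ of dimension at most $\rho$
with $\gamma(A)\subseteq\langle W,F\rangle$. In both cases $W\cap P^g$ is a
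direct summand of $P^g$, because $\cO$ is a valuation ring. Let $\overline W$
be its reduction modulo the maximal ideal. The intersections of $\overline W$
with the $g$ coordinate summands are independent, so one of them, say the
$s$-th, has dimension at most $\rho/g$. Choose a basis of a complement of this
intersection in $\overline W$ and lift it to $W\cap P^g$. These lifts, together
with a basis of the $s$-th summand, are part of a basis of $P^g$. Hence there
is an $\cO$-linear map $\lambda\colon P^g\to P$ which is the identity on the
$s$-th summand and satisfies $\dim\lambda(W)\le\rho/g$.

Let $E_{ab}\in A$ be the matrix units. The map $\lambda$ sends matrices in
$\mathbb M$ to rows, it commutes with the right action of $A$, and
$\lambda(E_{sa}\mu)$ is the $a$-th row of $\mu$. Define $\beta$ in case (i),
and $\gamma(T)$ in case (ii), as the matrix whose $a$-th row is
$$
\lambda(\gamma(E_{sa})),\qquad\text{respectively}\qquad
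\lambda(\alpha(E_{sa},T)).
$$
Apply $\lambda$ to the equation $\delta\gamma(E_{sa},T)=0$, respectively
$\delta\alpha(E_{sa},T',T)=0$. Since $E_{sa}T=\sum_bT_{ab}E_{sb}$, the result
is the $a$-th row of the equation $\gamma=\delta\beta$, respectively
$\alpha=\delta\gamma$. The new matrices lie in $\langle\lambda(W)^g,F\rangle$,
respectively $\langle\lambda(W)^g,F(T)\rangle$, and so have rank at most
$2\rho$.
\end{proof}

\section{Filling Koszul cycles of small rank}
Fix positive integers $g$ and $m$ with $m\le243g$. All constants implied by
$O(\cdot)$ are absolute.

Let $\cO\supseteq K$ be a valuation ring with fraction field $L$. Consider
elements $\xi_1,\ldots,\xi_m$, some of which belong to $\cO$, while the others,
called \emph{free}, are independent indeterminates over $\cO$. Let $B\neq0$ be
a localization of $\cO[\xi_1,\ldots,\xi_m]$. For $J\subseteq\{1,\ldots,m\}$ let
$U_J$ be the free $\cO$-module with basis $e_i$, $i\in J$. Given a finite free
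$\cO$-module $P$ and an integer $\ell$, we consider the complex
$$
\Big(\bigwedge\nolimits^{\bullet}U_J\otimes P\Big)\otimes_\cO B^\ell,
\qquad d_J=\Big(\sum_{i\in J}\xi_ie_i\Big)\wedge{}.
$$
Ranks are taken over $L$ with respect to the two displayed factors. Clearly
$\rk d_Jy\le m\rk y$.

To \emph{freeze} a set $\Gamma$ of free variables means to invert, in
$\cO[\xi_i\colon i\in\Gamma]$ and in $B$, all polynomials in these variables
having a unit among their coefficients. This replaces $\cO$ by its Gauss
extension, a valuation ring with fraction field $L(\xi_i\colon i\in\Gamma)$. We
are then again in the situation above, and we keep the notation $\cO,L,B$.
Ranks do not increase under freezing. A \emph{block} is a set of $g+1$ free
variables. We identify variables with their indices.

\begin{Theorem}\label{filling}
There is an absolute constant $C\ge1$ with the following property. Let
$1\le j\le3$, let $\Gamma$ be a disjoint union of $3^{j-1}$ blocks, and let $J$
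contain $\Gamma$ and at least one further free variable. Let
$v\in\bigwedge^jU_J\otimes P\otimes B^\ell$ be a cycle of rank $r$. Then, after
freezing $\Gamma$, there is an element $y$ of the complex with
$$
d_Jy=v\qquad\text{and}\qquad\rk y\le Cr/g .
$$
\end{Theorem}
\begin{proof}
We use induction on $j$.

\emph{Step 1: a matrix of derivatives.}
Choose one of the blocks $H\subseteq\Gamma$ and relabel it as
$\{0,1,\ldots,g\}$. Put $J'=J\setminus H$ and $d'=d_{J'}$. Since $J'$ contains
a free variable, $d'$ is injective in degree $0$. Write
$$
v=v_0+\sum_{a\in H}e_a\wedge u_a+\cdots,
$$
where $v_0$ and the $u_a$ involve no basis vector indexed by $H$, and the
omitted terms involve at least two. The equation $d_Jv=0$ gives
$d'u_a=\xi_av_0$. The derivatives $\partial_b=\partial/\partial\xi_b$ with
$b\in H$ commute with $d'$. Freeze $H$ and define a $g\times g$ matrix
$\Phi=\Phi(v)$ by
$$
\Phi_{ab}=\partial_bu_a-\frac{\xi_a}{\xi_0}\,\partial_bu_0
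\qquad(1\le a,b\le g).
$$
Then
\begin{equation}\label{phi}
d'\Phi=v_0\cdot1 .
\end{equation}
We regard $\Phi$ as an element of the complex for $J'$, $P^g$ and $B^{\ell g}$.
It is obtained from $v$ by applying $(\partial_1,\ldots,\partial_g)$, which is
linear over the old field $L$, to the second factor, and then a map which is
linear over the new field to the first factor. Therefore
\begin{equation}\label{transport}
v\in\langle W,F\rangle\quad\Longrightarrow\quad
\Phi(v)\in\langle W^+,F^+\rangle,
\end{equation}
where $W^+$ depends only on $W$, the space $F^+$ depends only on $F$, and
$\dim W^+\le\dim W$, $\dim F^+\le\dim F$. In particular $\rk\Phi\le r$. If
$j=1$ and $v=d_J\alpha$, then $u_a=\xi_a\alpha$, and so
\begin{equation}\label{degreeone}
\Phi(d_J\alpha)=\alpha\cdot1 .
\end{equation}

\emph{Step 2: making $\Phi$ scalar.}
We claim that after freezing $0$, $1$ or $4$ further blocks, for $j=1,2,3$
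respectively, there is a matrix $\beta$ with
\begin{equation}\label{claim}
\rk\beta=O(r/g)\qquad\text{and}\qquad\delta(\Phi-d'\beta)=0 .
\end{equation}
By \eqref{phi}, every $\delta\Phi(T)=T\Phi-\Phi T$ is a $d'$-cycle of degree
$j-1$, and its rank is at most $2r$.

If $j=1$, these cycles vanish and we take $\beta=0$.

If $j=2$, we freeze one block. The case $j=1$ gives $D(T)$ of rank $O(r/g)$
with $d'D(T)=\delta\Phi(T)$. Since $d'$ is injective in degree $0$, the map $D$
is linear and $\delta D=0$. Lemma \ref{hochschild}(i) gives $\beta$.

Let $j=3$. We first construct a \emph{linear} map $D$ with
\begin{equation}\label{D}
d'D(T)=\delta\Phi(T),\qquad\rk D(T)=O(r/g)\qquad(T\in A).
\end{equation}
For this we differentiate a rational decomposition, a device also used in
\cite{CM}. Let $t$ be a $g\times g$ matrix of new indeterminates. Apply the
case $j=2$, over the Gauss extension of $\cO$ by the entries of $t$, to the
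cycle $t\Phi-\Phi t$. This freezes three blocks and gives
$$
\Delta=\sum_{\nu=1}^{\rho}w_\nu(t)\otimes f_\nu(t),\qquad
d'\Delta=t\Phi-\Phi t,\qquad\rho=O(r/g).
$$
Here $w_\nu$ and $f_\nu$ are rational in $t$, and the coordinates of $\Delta$
lie in $B[t][1/\varphi]$ for a polynomial $\varphi\in\cO[t]$ with a unit
coefficient. As $K$ is infinite, there is a point $t_0\in A$ at which $\varphi$
is a unit and all $w_\nu,f_\nu$ are defined. Let $D(T)$ be the derivative of
$\Delta$ at $t_0$ in the direction $T$. Its coordinates lie in $B$, and its
rank is at most $2\rho$ by the product rule. This proves \eqref{D}.

By Lemma \ref{flanders} we have $D(A)\subseteq\langle W,F\rangle$ with $W$ and
$F$ of dimension $O(r/g)$. Let $F(T)$ be the sum of $F$, of $FT$, and of the
smallest subspace of the second factor that supports $D(T)$. Then
$\dim F(T)=O(r/g)$ and
$$
\delta D(T',T)=T'D(T)-D(T'T)+D(T')T\in\langle W,F(T)\rangle .
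$$
This element is a $d'$-cycle of degree $1$. Freeze one more block. By the case
$j=1$ there is a unique $\alpha(T',T)$ with $d'\alpha(T',T)=\delta D(T',T)$. By
uniqueness, $\alpha$ is bilinear and $\delta\alpha=0$. Formulas
\eqref{transport} and \eqref{degreeone}, applied to this last block, give
$\alpha(T',T)\cdot1\in\langle W^+,F(T)^+\rangle$. By Lemma \ref{corner},
$$
\alpha(T',T)\in\langle W^+_s,F(T)^+_s\rangle\qquad\text{for all }s,T',T .
$$
By averaging over $s$, there is an integer $\rho'=O(r/g^2)$ such that for each
$T$ some $s$ satisfies $\dim W^+_s+\dim F(T)^+_s\le\rho'$.

We need one $s$ for all $T$. For each $s$ with $\dim W_s^+\le\rho'$, let $A_s$
be the set of $T$ for which there is a subspace $F'$ of dimension at most
$\rho'$ with $\alpha(A,T)\subseteq\langle W_s^+,F'\rangle$. Reduce the tensors
$\alpha(E_{ab},T)$ modulo $W_s^+$ and stack them in the first factor. The
resulting tensor depends linearly on $T$, and $T\in A_s$ means that its rank is
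at most $\rho'$. So $A_s$ is Zariski closed. These finitely many sets cover the
irreducible variety $A$, hence one of them equals $A$.

Lemma \ref{hochschild}(ii) now gives $\alpha=\delta\gamma$ with
$\rk\gamma(T)=O(r/g^2)$. Then $\delta(D-d'\gamma)=0$, and the values of
$D-d'\gamma$ have rank $O(r/g)$ because $m=O(g)$. By Lemma \ref{hochschild}(i),
$D-d'\gamma=\delta\beta$ with $\rk\beta=O(r/g)$. Applying $d'$ we obtain
\eqref{claim}.

\emph{Step 3: conclusion.}
By \eqref{claim} the matrix $\Phi-d'\beta$ commutes with $A$, so it equals
$y_0\cdot1$ for some $y_0$. By \eqref{phi} we have $d'y_0=v_0$, and
$$
g\rk y_0=\rk(\Phi-d'\beta)\le r+m\rk\beta=O(r).
$$
The cycle $v-d_Jy_0$ has rank $O(r)$, and each of its terms involves a basis
vector indexed by $H$.

Suppose that a cycle has rank $O(r)$ and that each of its terms involves at
least $h\ge1$ such vectors. Its component with exactly $h$ of them is a
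$d'$-cycle of degree $j-h$, with $P$ replaced by $\bigwedge^hU_H\otimes P$. If
$h=j$, this component vanishes. If $h<j$, then by induction it is the
$d'$-boundary of an element of rank $O(r/g)$, after freezing $3^{j-h-1}$
further blocks. Subtracting $d_J$ of that element increases $h$ and keeps the
rank $O(r)$. Doing this for $h=1,\ldots,j-1$ and adding up, we obtain $y$. The
number of frozen blocks is $1$ for $j=1$, is $1+1+1$ for $j=2$, and is
$1+4+(3+1)$ for $j=3$.
\end{proof}

\section{Lower bounds for the linear strand}
In this section $k\in\{2,3\}$, $p\ge1$ and $m=p+k$. Let $M$ be a $k$-th syzygy
module of initial degree $0$ with $\beta_p^{lin}(M)\ne0$. Up to a free summand,
which we discard, $M$ is the $k$-th syzygy module in the minimal resolution of
a graded module $N$. In particular $m\le n$. Replacing $N$ by $N/N_{\ge e}$
does not change $\Tor_i(N,K)_j$ for $j-i+1<e$. Taking $e$ large, we may
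therefore assume that $N$ has finite length.

Then $M$ defines a vector bundle $\cM$ on $X_0=\mathbb A^n\setminus\{0\}$.
Since $M$ has depth at least $k$, we have $H^0(X_0,\cM)=M$, and also
$H^1(X_0,\cM)=0$ if $k=3$. Fix a nonzero Koszul cycle
$$
z\in\bigwedge\nolimits^pS_1\otimes M_0 ,
$$
and let $w$ be the dimension of the span of its coefficients in $M_0$. Our aim
is to bound $w$ from below.

We first pass from $n$ variables to $m$ variables with parameters. Let $G$ be
the Grassmannian of $m$-dimensional subspaces of $K^n$, with tautological
bundle $\cU$. Let $X$ be the complement of the zero section in the total space
of $\cU$, and let $\pi\colon X\to X_0$ be the natural map. We write $\cU$ also
for its pull-back to $X$. It has a nowhere vanishing tautological section
$\xi$. Put $\cN=\pi^*\cM\otimes\det\cU^*$. The complex
$\bigwedge^\bullet\cU\otimes\cN$ with differential $d=\xi\wedge{}$ is exact.
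Let $\cC^j$ be its sheaf of cycles of degree $j$, and let $\partial$ denote the
connecting maps of the sequences
$$
0\to\cC^{j-1}\to\bigwedge\nolimits^{j-1}\cU\otimes\cN\to\cC^j\to0 .
$$
Restriction of forms to $\cU$, followed by the identification
$\bigwedge^i\cU^*\cong\bigwedge^{m-i}\cU\otimes\det\cU^*$ with suitable signs,
maps the pull-back of the Koszul complex of $\cM$ to this complex. Let
$v\in H^0(X,\cC^k)$ be the image of $z$.

\begin{Lemma}\label{nonzero}
The class $\partial^{k-1}v\in H^{k-1}(X,\cC^1)$ is not zero.
\end{Lemma}
\begin{proof}
Let $\cZ_i$ be the bundle of $i$-cycles in the Koszul complex of
$x_1,\ldots,x_n$ on $X_0$. Consider the connecting maps
$$
H^0(\cZ_p\otimes\cM)\to H^1(\cZ_{p+1}\otimes\cM)\to H^2(\cZ_{p+2}\otimes\cM).
$$
The first does not kill $z$, since $M_{-1}=0$ and so $z$ is not a boundary. The
second is injective if $k=3$. Thus $z$ has nonzero image in
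$H^{k-1}(X_0,\cZ_{m-1}\otimes\cM)$.

The map $\pi$ is the Grassmann bundle of $(m-1)$-planes in the bundle $\cZ_1^*$,
whose fibre at $x$ is $K^n/Kx$. Its Pl\"ucker line bundle
$\bigwedge^{m-1}(\cU/\xi)^*$ has direct image
$\bigwedge^{m-1}\cZ_1=\cZ_{m-1}$ and no higher direct images \cite{KE}. The
tensor product of this line bundle with $\pi^*\cM$ is $\cC^1$. So our map of
complexes induces an isomorphism
$H^{k-1}(X_0,\cZ_{m-1}\otimes\cM)\cong H^{k-1}(X,\cC^1)$. It commutes with the
connecting maps, and the lemma follows.
\end{proof}

Assume now that $m\ge162$, and put $g=\lfloor m/81\rfloor-1$ and $b=9(g+1)$.
Then $g\ge1$ and $9b\le m\le243g$. Let $L_0\subseteq\Omega$ be the function
fields of $G$ and $X$. Let $U$ be the generic fibre of $\cU$ on $G$. It is an
$L_0$-vector space, and $\Omega$ is generated over $L_0$ by the linear forms
$U^*$. For an $L_0$-subspace $\Theta\subseteq U^*$ put $L_\Theta=L_0(\Theta)$.
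A rational section $u$ of $\bigwedge^j\cU\otimes\cN$ is an element of
$$
\Big(\bigwedge\nolimits^jU\otimes_{L_0}L_\Theta\Big)\otimes_{L_\Theta}\cN_\Omega ,
$$
where $\cN_\Omega$ is the generic fibre of $\cN$. We write $\rk_\Theta u$ for
its rank. This number does not increase when $\Theta$ grows, and $\rk_0v\le w$.

Call a valuation ring $R$ of $\Omega$ \emph{admissible} if it dominates the
local ring $\cO_{X,x}$ of a point $x$ of codimension at most $2$. This includes
$R=\Omega$. Let $B_\Theta(R)\subseteq R$ be the subring generated by
$R\cap L_\Theta$ and $\cO_{X,x}$, localized at the prime lying under the
maximal ideal of $R$. A rational section is \emph{integral at $R$} if its
coordinates in a local frame at $x$ lie in $R$. It is
\emph{$\Theta$-integral at $R$} if they lie in $B_\Theta(R)$. The latter
property persists when $\Theta$ grows. It is an open condition on $R$ in the
Zariski topology, since it is witnessed by finitely many functions being
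regular at the centre, belonging to $R$, or being units of $R$.

\begin{Lemma}\label{local}
Let $R$ be admissible, let $\dim\Theta\le6b$, and let $u$ be a cycle of degree
$j\in\{1,2,3\}$ which is $\Theta$-integral at $R$. Then there are a subspace
$\Theta'\supseteq\Theta$ with $\dim\Theta'\le\dim\Theta+b$ and a section $y$,
which is $\Theta'$-integral at $R$, such that
$$
dy=u\qquad\text{and}\qquad\rk_{\Theta'}y\le(C/g)\rk_\Theta u .
$$
In particular, a rational cycle $u$ of degree $1$ with $\rk_\Theta u<g/C$ is
zero.
\end{Lemma}
\begin{proof}
The bundle $\cU^*$ defines a lattice in $U^*$ over the valuation ring
$R\cap L_0$. Choose a basis $\xi_1,\ldots,\xi_m$ of this lattice whose first
$\dim\Theta$ elements span $\Theta$. These first elements belong to
$\cO=R\cap L_\Theta$. The others are independent indeterminates over $\cO$, and
$B_\Theta(R)$ is a localization of $\cO[\xi_1,\ldots,\xi_m]$. After choosing a
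frame of $\cN$ at the centre $x$ of $R$, we are in the situation of Section~2.

Let $\kappa$ be the residue field of $\cO$. Its transcendence degree over $K$
is at most $\dim G+\dim\Theta$. The field generated over $\kappa$ by the
residues of the free variables contains the residue field of $x$, which has
transcendence degree at least $\dim G+m-2$. So these $m-\dim\Theta\ge3b$
residues have transcendence degree at least $m-\dim\Theta-2$ over $\kappa$.
Among three disjoint sets of $b$ free variables there is therefore one,
$\Gamma$, whose residues are algebraically independent over $\kappa$.

Let $\Theta'$ be spanned by $\Theta$ and $\Gamma$. The polynomials inverted in
freezing $\Gamma$ are units of $R$, so the frozen ring is contained in
$B_{\Theta'}(R)$. Now apply Theorem \ref{filling}, using blocks from $\Gamma$.
For the last assertion take $R=\Omega$; then $y$ has rank less than $1$.
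\end{proof}

\begin{Proposition}\label{generators}
We have $w\ge g^k/(6C^k)$.
\end{Proposition}
\begin{proof}
Suppose not. We show that $\partial^{k-1}v=0$, contrary to Lemma
\ref{nonzero}. For every admissible $R$, Lemma \ref{local} gives a subspace
$\Theta_R$ of dimension at most $b$ and a section $y_R$, which is
$\Theta_R$-integral at $R$, with
$$
dy_R=v,\qquad\rk_{\Theta_R}y_R\le Cw/g .
$$

Let $k=2$. Then $y_R-y_\Omega$ is a cycle of degree $1$ whose rank with respect
to $\Theta_R+\Theta_\Omega$ is at most $2Cw/g<g/C$. Hence it is zero. So
$y_\Omega$ has no pole along any prime divisor of the smooth variety $X$. It is
therefore a global section, and $\partial v=0$.

Let $k=3$. By Lemma \ref{local} for the valuation ring $\Omega$, there are
rational sections $t_R$ of $\cU\otimes\cN$ with
$$
dt_R=y_R-y_\Omega,\qquad t_\Omega=0 .
$$
The rank of $t_R$ is at most $2C^2w/g^2$ with respect to a space obtained from
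$\Theta_R+\Theta_\Omega$ by adding at most $b$ dimensions. We claim that for
admissible $R$ and $R'$:
\begin{equation}\label{glue}
\text{if $y_R$ is $\Theta_R$-integral at $R'$, then $t_R-t_{R'}$ is integral at
$R'$.}
\end{equation}
Indeed, Lemma \ref{local} at $R'$ gives a section $t$, integral at $R'$, with
$dt=y_R-y_{R'}$. Its rank is at most $2C^2w/g^2$ after adding at most $b$
dimensions to $\Theta_R+\Theta_{R'}$. Then $t-t_R+t_{R'}$ is a cycle of degree
$1$. With respect to a space of dimension at most $6b$ its rank is at most
$6C^2w/g^2<g/C$. So it is zero, which proves \eqref{glue}.

Let $x\in X$ have codimension at most $2$, and let $\mathfrak X$ be the
Riemann--Zariski space of valuation rings of $\Omega$ containing $\cO_{X,x}$.
All its points are admissible. The stalk of its structure sheaf at $R$ is $R$,
and $H^1(\mathfrak X,\cO_{\mathfrak X})=0$. This is clear in codimension at
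most $1$. In codimension $2$, the space $\mathfrak X$ is the inverse limit of
the schemes obtained from $\operatorname{Spec}\cO_{X,x}$ by successively
blowing up closed points. Each of these has vanishing $H^1$ of the structure
sheaf (see \cite{LI}), and the cohomology of the limit is the direct limit of
their cohomology groups.

By \eqref{glue} and openness, the classes of the $t_R$ form a global section of
the sheaf of rational sections of $\cU\otimes\cN$ modulo integral sections on
$\mathfrak X$. By the vanishing of $H^1$, there is a single rational section
$t_x$ such that $t_x-t_R$ is integral at $R$ for all $R\in\mathfrak X$. The
section
$$
y_x=y_\Omega+dt_x=y_R+d(t_x-t_R)
$$
is then integral at all these $R$. Hence it is regular at $x$, and $dy_x=v$.

For a prime divisor $E\subseteq X$ write $t_E$ for the section $t_R$ with
$R=\cO_{X,E}$. For all but finitely many $E$, both $t_x$ and $y_\Omega$ are
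regular along $E$, and then so is $t_E$ by \eqref{glue}. Thus $t_x-t_E$ has a
pole along $E$ for only finitely many $E$, none of which contains $x$. Choose
an open neighbourhood $X_x$ of $x$ which avoids these divisors and on which
$y_x$ is regular.

The differences $t_x-t_{x'}$ have no poles on $X_x\cap X_{x'}$. They form a
\v Cech $1$-cocycle of $\cU\otimes\cN$ on $X'=\bigcup_xX_x$. Its image under
$d$ is the cocycle $y_x-y_{x'}$, which represents $\partial v|_{X'}$ up to
sign. Therefore $\partial^2v|_{X'}=0$. The complement of $X'$ has codimension
at least $3$ in the smooth variety $X$, and $\cC^1$ is locally free. So the
restriction $H^2(X,\cC^1)\to H^2(X',\cC^1)$ is injective, and $\partial^2v=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $k\le1$ the theorem holds with $c=1$ by \cite{HE,RO}, and for $p=0$ it is
trivial. So we may keep the notation of this section. If $m\ge162$, Proposition
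\ref{generators} gives $w\ge m^k/(6(243C)^k)$. If $m<162$, we use $w\ge1$. In
both cases
$$
w\ge c\binom mk=c\binom mp,\qquad\text{where }c=\frac1{6(243C)^3}.
$$

The exterior algebra on $S_1^*$ acts on Koszul cycles by contraction, as in
\cite{RO}. Let $h_s$ be the dimension of the space spanned by the $s$-fold
contractions of $z$. There are no nonzero boundaries in
$\bigwedge^{p-s}S_1\otimes M_0$, so $\beta^{lin}_{p-s}(M)\ge h_s$. Moreover
$h_p=w$. The sequence $(h_s)$ is the Hilbert function of a cyclic module over
the exterior algebra. Hence there is a simplicial complex with exactly $h_s$
faces of cardinality $s$ for each $s$ \cite{AHH}.

Put $w'=\min\{w,\binom mp\}$, and let $\mathcal F$ consist of the first $w'$
sets of cardinality $p$ in colexicographic order. They are subsets of
$\{1,\ldots,m\}$. By the Kruskal--Katona theorem, $h_s$ is at least the number
of $s$-sets contained in a member of $\mathcal F$. Counting incident pairs
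gives
$$
h_s\ \ge\ w'\binom ps\Big/\binom{m-s}{p-s}
\ =\ w'\binom ms\Big/\binom mp\ \ge\ c\binom ms .
$$
For $s=p-i$ this is the assertion, since $\binom m{p-i}=\binom{p+k}{i+k}$.
\end{proof}

Applying the theorem to the third syzygy module of an arbitrary module gives a
restriction on every Betti table.

\begin{Corollary}
Let $N$ be a finitely generated graded $S$-module with $\pd N\ge3$, and let $t$
be the least integer with $\beta_{3,3+t}(N)\ne0$. If $\beta_{q,q+t}(N)\neq0$
for some $q\ge3$, then
$$
\beta_{i,i+t}(N)\ge c\binom qi\qquad\text{for } i=3,\ldots,q .
$$
\end{Corollary}

\begin{thebibliography}{99}
\bibitem{AHH} A. Aramova, J. Herzog and T. Hibi, Gotzmann theorems for exterior
algebras and combinatorics, \emph{J. Algebra} \textbf{191} (1997), 174--211.
\bibitem{BL} G. M. Bergman and H. W. Lenstra, Subgroups close to normal
subgroups, \emph{J. Algebra} \textbf{127} (1989), 80--97.
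\bibitem{CM} A. Cohen and G. Moshkovitz, Partition and analytic rank are
equivalent over large fields, \emph{Duke Math. J.} \textbf{172} (2023).
\bibitem{CHI} A. Conca, H.-C. Herbig and S. B. Iyengar, Koszul properties of the
moment map of some classical representations, \emph{Collect. Math.}
\textbf{69} (2018).
\bibitem{FL} H. Flanders, On spaces of linear transformations with bounded
rank, \emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.
\bibitem{GR} M. Green, Koszul cohomology and the geometry of projective
varieties, \emph{J. Diff. Geom.} \textbf{19} (1984), 125--171.
\bibitem{GRO} M. Gromov, Singularities, expanders and topology of maps. Part 2,
\emph{Geom. Funct. Anal.} \textbf{20} (2010), 416--526.
\bibitem{HE} J. Herzog, The linear strand of a graded free resolution,
unpublished notes (1998).
\bibitem{IW} S. B. Iyengar and M. E. Walker, Examples of finite free complexes
of small rank and small homology, \emph{Acta Math.} \textbf{221} (2018),
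143--158.
\bibitem{KP} D. Kazhdan and A. Polishchuk, Almost invariant subspaces and
operators, \emph{Israel J. Math.} \textbf{228} (2018).
\bibitem{KE} G. Kempf, Linear systems on homogeneous spaces, \emph{Ann. of
Math.} \textbf{103} (1976), 557--591.
\bibitem{LI} J. Lipman, Rational singularities, with applications to algebraic
surfaces and unique factorization, \emph{Publ. Math. IH\'ES} \textbf{36}
(1969), 195--279.
\bibitem{MC} J. McCullough, Stillman's question for exterior algebras and
Herzog's conjecture on Betti numbers of syzygy modules, arXiv:1307.8162.
\bibitem{REWE} V. Reiner and V. Welker, Linear syzygies of Stanley--Reisner
ideals, \emph{Math. Scand.} \textbf{89} (2001), 117--132.
\bibitem{RO} T. R\"omer, Bounds for Betti numbers, arXiv:math/0008041.
\end{thebibliography}
\end{document}
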